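\documentclass[10pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\m}{{\bar m}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand\bList{\begin{list}{}{\leftmargin2em\labelwidth1.5em\labelsep.5em
\itemindent0em\topsep.3ex\itemsep0ex}}
\newcommand\eList{\end{list}}

\title{\bf A short proof of quasi-periodicity\\ in relative quasi-periodic tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Fass\`o, Garc\'{\i}a-Naranjo and Giacobbe gave two reconstruction
theorems for the dynamics above a quasi-periodic torus of a reduced
system, assuming that the generators of this torus have commuting
invariant lifts. We give a short proof of their results. The lifts make
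the relative torus a homogeneous space with abelian stabilizer, and the
invariant tori come from the closure of a single abelian subgroup. Their
second theorem, on the fibration by tori of minimal dimension, is obtained
exactly as stated. Their first theorem is false as stated, because commuting
elements of a compact connected group need not lie in a torus. We give a
counterexample and prove a corrected theorem under the original hypotheses.
It yields the original conclusion in every case covered by the original
argument.
\end{abstract}

\section{Introduction}

\subsection{Relative quasi-periodic tori}

Let a compact connected Lie group $G$ act freely on the phase space of a
dynamical system and preserve the dynamics. The preimage of an invariant
torus of the reduced system that carries a linear flow is called a
{\it relative quasi-periodic torus}. The reconstruction problem asks
whether the motions in this set are also quasi-periodic.

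For reduced tori of dimension $k=0$ and $k=1$, that is, for relative
equilibria and relative periodic orbits, the answer is always yes. By the
work of Field \cite{field} and Krupa \cite{krupa}, motions are linear on
tori of dimension at most $k+\rank G$. Non-compact groups are treated in
\cite{ashwin-melbourne}, and families of relative periodic orbits in
\cite{hermans,fasso-giacobbe}.

For $k\ge2$ small divisors may destroy quasi-periodicity \cite{zung}, so
some hypothesis is needed. Zenkov and Bloch \cite{zenkov} used the
reducibility of the reconstruction equation. Reference \cite{FGG}
assumes instead that $k-1$ generators of the reduced torus have invariant
lifts that commute with one another and with the dynamics. Its Theorem~1
gives a fibration of the relative torus by invariant tori with linear
flow, and its Theorem~2 refines this to a fibration by tori with
nonresonant flow. The proofs, which are the only ones we know, take ten lemmas.
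They build a trivialization from logarithms of the `phases' of the lifts,
put the lattice of resonances in Smith normal form, correct the
logarithms, and compute the deck transformations of a finite covering.

\subsection{Our results}

We derive both theorems from one lemma. The lifts and the symmetry
define a transitive action of $\RR^k\times G$, whose stabilizer is abelian
and in which the flow is a central one-parameter subgroup. Together,
these two subgroups generate an abelian group. Its closure gives at once
the minimal invariant tori, their linear flow and their fibration.
Logarithms and resonances do not enter the argument.

One correction is unavoidable. The proof in \cite[Section 4.2]{FGG}
starts by choosing a torus of $G$ that contains the phases. The phases
commute, but such a torus need not exist, and {\it Theorem 1 of
\cite{FGG} is false as stated}, already for $G=\mathrm{SO}(3)$ and $k=2$
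(Section \ref{s:examples}). Our Theorem \ref{th1} has the same hypotheses
and an amended conclusion. The amendment disappears when a certain
subgroup $H\subset G$ lies in a torus, and in particular when the phases
do. Our Theorem \ref{th2} is Theorem 2 of \cite{FGG}, with no change and no
additional assumption.

The same oversight affects the equivalence between the existence of lifts and
reducibility asserted in \cite[Theorem 3]{FGG}. We show that the lifts
characterize quasi-periodicity itself, while reducibility requires in
addition that $H$ lie in a torus (Theorem \ref{th3}).

\subsection{Comments}

The hypothesis on the lifts and the resulting action of $\RR^k$ are due to
\cite{FGG}. Closing up a one-parameter subgroup modulo the stabilizer is
the method used for relative equilibria in
\cite{field,krupa,ashwin-melbourne}. Our observation is that it applies to
the whole relative torus, viewed as one relative equilibrium for the
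non-free action of $\RR^k\times G$. The group $H$ is a topological version
of the group attached to a compact extension in ergodic theory \cite{zimmer}.

The subgroups in our counterexamples are classical \cite{borel-serre}, and
the associated flat bundles over tori are studied in \cite{BFM}. A related
loss of periodicity is well known in reducibility theory
\cite{krikorian,chavaudret}. The first part of Theorem \ref{th3} is close
in spirit to Zung's result that integrability passes to the quotient by a
compact group \cite{zung}. No result from these works is used in Section
\ref{s:proof}, which needs only textbook facts on Lie groups.

\section{Reconstruction theorems}

\subsection{Statements}
\label{s:statements}

All objects are smooth, and $\TT^k=\RR^k/\ZZ^k$ with $k\ge1$. Only the
relative torus matters, so we take it as the phase space. Thus
$\pi:\cR\to\TT^k$ is a principal bundle for a compact connected Lie group
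$G$, whose action is written $g.m$, and $X$ is a $G$-invariant vector field
on $\cR$ with
$$
  \pi_*X=\omega_1\partial_{\varphi_1}+\dots+\omega_k\partial_{\varphi_k}\,.
$$
The vector $\omega$ is {\it nonresonant}: its components are independent
over $\ZZ$. We denote the flow of $X$ by $\Phi_t$. The hypothesis of
\cite{FGG} is the following.

\bList
\item[(L)] {\it Some $k-1$ of the fields $\partial_{\varphi_j}$ have
$G$-invariant lifts to $\cR$ that commute with one another and with $X$.}
\eList

\noindent
Number the angles so that these lifts are $S_1,\dots,S_{k-1}$. Since
$\omega_k\neq0$, the equation
\begin{equation}\label{X}
  X=\omega_1S_1+\dots+\omega_kS_k
\end{equation}
defines a $G$-invariant lift $S_k$ of $\partial_{\varphi_k}$, which
commutes with the others.

Fix $\m\in\pi^{-1}(0)$. The time-one map of $S_j$ sends $\m$ to
$\gamma_j.\m$ for a unique $\gamma_j\in G$, the {\it phase} of $S_j$. We
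also define two sets that do not depend on the lifts:
$$
  A=\overline{\{\Phi_t(\m):t\in\RR\}}\,,\qquad
  H=\{g\in G:\ g.\m\in A\}\,.
$$

\begin{theorem}\label{th1}
Assume {\rm(L)}. Then $H$ is a closed abelian subgroup of $G$. Let $T$ be
either $H$ itself or any torus of $G$ containing $H$, and let $d=\dim T$.
Then $0\le d\le\rank G$, and:
\bList
\item[i.] $\cR$ is fibered by $X$-invariant submanifolds diffeomorphic to
$\TT^{k+d}$. On each of them the flow is conjugate to the linear flow with
frequencies $(Q^{-1}\omega,\nu)$, where the vector $\nu\in\RR^d$ and the
nonsingular integer $k\times k$ matrix $Q$ do not depend on the fiber. If
$T$ is a torus, $Q$ can be taken to be the identity.
\item[ii.] The base of the fibration is diffeomorphic to $G/T$.
\item[iii.] Any torus of $G$ that contains the phases contains $H$.
\eList
\end{theorem}

The choice $T=H$ is always available. It gives the smallest tori, and
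leads to the second statement.

\begin{theorem}\label{th2}
Assume {\rm(L)}, and let $d_0=\dim H\le\rank G$. Then:
\bList
\item[i.] The closures of the trajectories of $X$ are diffeomorphic to
$\TT^{k+d_0}$ and are the fibers of a fibration of $\cR$. There are an
integer $r>0$ and a vector $\nu\in\RR^{d_0}$ such that $(\omega/r,\nu)$ is
nonresonant and each fiber has a covering by $\TT^{k+d_0}$ that maps the
linear flow with frequencies $(\omega/r,\nu)$ to the flow of $X$.
\item[ii.] The base of the fibration is diffeomorphic to $G/H$, and $H$ is
isomorphic to $T_0\times F_0$, where $T_0$ is a $d_0$-dimensional torus of
$G$ and $F_0$ is a finite abelian subgroup of $G$.
\eList
\end{theorem}

Both theorems are proved in Section \ref{s:proof}.

\subsection{Comments on Theorem 1}

Theorem 1 of \cite{FGG} asserts that, under (L) alone, statements i.\ and
ii.\ hold with $T$ a torus and $Q$ the identity. By iii., we obtain exactly
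this conclusion whenever the phases lie in a torus, which is the case
treated by the proof given there. That is automatic if $k=1$, if $G$ is
abelian, and if $G$ is $\mathrm U(n)$ or $\mathrm{SU}(n)$ (by simultaneous
diagonalization). It is also automatic if $k=2$ and $G$ is simply
connected, by a theorem of Borel recalled in \cite[Section 1.2]{BFM}.

The condition that $H$ lie in a torus is the exact one for a fibration of
the kind constructed in \cite{FGG}, in which $G$ permutes the fibers and
the stabilizer of each fiber is a torus. Indeed, the fiber through $\m$ is
closed and invariant, so it contains $A$, and hence its stabilizer
contains $H$.

\subsection{Comments on Theorem 2}

The proof gives $r=|F_0|$, the number of connected components of $H$. So
the subharmonics come from the disconnectedness of $H$.

Consider the example of \cite[Section 2.3]{FGG}, the linear flow on $\TT^3$
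with frequencies $(1,\sqrt2,\frac12)$, where $G=S^1$ translates the third
angle. Here $H=\{0,\frac12\}$. The choice $T=G$ in Theorem \ref{th1} gives
one three-dimensional torus. The choice $T=H$ gives two-dimensional tori,
with $Q=\mathrm{diag}(2,1)$, and $r=2$.

\section{Comparison with reducibility}

\subsection{Lifts, quasi-periodicity and reducibility}

If $\cR=\TT^k\times G$, the equations of motion have the form
$\dot\varphi=\omega$, $\dot g=g\,\xi(\varphi)$, with $\xi$ taking values in
the Lie algebra of $G$. The second one is the {\it reconstruction
equation}. It is {\it reducible} if $\xi$ becomes constant in some other
trivialization. Thus $\cR$ is a trivial bundle with reducible
reconstruction equation if and only if there are a trivialization
$j:\TT^k\times G\to\cR$ and an element $\rho$ of the Lie algebra such that
\begin{equation}\label{red}
  \Phi_t\big(j(\alpha,g)\big)=j\big(\alpha+t\omega,\;g\exp(t\rho)\big)\,.
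\end{equation}

\begin{theorem}\label{th3}
In the setting of Section \ref{s:statements}:
\bList
\item[i.] {\rm(L)} holds if and only if $\cR$ contains an embedded
$X$-invariant torus on which the flow is conjugate to a linear flow.
\item[ii.] $\cR$ is a trivial bundle with reducible reconstruction equation
if and only if {\rm(L)} holds and $H$ lies in a torus of $G$.
\eList
\end{theorem}

The proof is in Section \ref{s:proof3}. Theorems \ref{th1} and \ref{th2} do
not depend on it.

\subsection{Examples}
\label{s:examples}

The following two examples satisfy (L) but violate statement i.\ of
\cite[Theorem 1]{FGG}.

\vskip2mm\noindent
{\it Example 1.} Let $G=\mathrm{SO}(3)$, which has rank one, and let
$k=2$. The matrices $v_1=\mathrm{diag}(1,-1,-1)$ and
$v_2=\mathrm{diag}(-1,1,-1)$ generate a subgroup $V\cong(\ZZ/2\ZZ)^k$. Put
$$
  \cR=(\RR^k\times G)/\Lambda\,,\qquad
  \Lambda=\{(z,v_1^{z_1}\cdots v_k^{z_k}):z\in\ZZ^k\}\,.
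$$
The left action of $G$ on $\cR$ is free, with quotient $\TT^k$. The
generators $S_1,\dots,S_k$ of the left action of $\RR^k$ are commuting
$G$-invariant lifts of the $\partial_{\varphi_j}$. Define $X$ by (\ref{X}),
with any nonresonant $\omega$. Then (L) holds. Every point has stabilizer
$2\ZZ^k$ in $\RR^k$. So the closure of every trajectory is a copy of
$\RR^k/2\ZZ^k$, with linear flow of frequencies $\omega/2$. If $\m$ is the
class of the identity, then $H=V$.

For $m\in\cR$, let $M$ be the set of those $\lambda\in\RR$ for which some
continuous function $f$ on the closure of the trajectory of $m$ satisfies
$f(\Phi_t(m))=e^{2\pi i\lambda t}$. This set is invariant under conjugacy.
For a linear flow on a torus, resonant or not, $M$ is the group generated by
the frequencies. Indeed, with the origin at $m$, such functions $f$ are the
characters of the subtorus filled by the trajectory, and these are the
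restrictions of the characters of the whole torus.

Let $M_0=\ZZ\omega_1+\dots+\ZZ\omega_k$. In our example $M=\frac12M_0$, so
$M/M_0\cong(\ZZ/2\ZZ)^k$. If $m$ belonged to an invariant torus with
frequencies $(\omega,\nu_1,\dots,\nu_d)$, then $M/M_0$ would be generated
by $d$ elements. This forces $d\ge k>\rank G$. Hence no invariant torus has
the form asserted in \cite[Theorem 1]{FGG}.

\vskip2mm\noindent
{\it Example 2.} It does not help to assume that the bundle is trivial. Let
$G$ be the automorphism group $G_2$ of the octonions, which has rank two,
and let $k=3$. Changing the signs of three standard generators of the
octonions gives a subgroup $(\ZZ/2\ZZ)^3$ of $G$, and the argument of Example 1
applies unchanged. This time $\cR$ is a trivial bundle, because its base has
dimension three and $\pi_1(G)=\pi_2(G)=0$. By Theorems \ref{th1} and
\ref{th3}, its reconstruction equation is not reducible.

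\section{Proof of the theorems}
\label{s:proof}

We use the following standard facts (see e.g.\ \cite{BtD}).
\bList
\item[(F1)] A closed subgroup $\Lambda$ of a Lie group $L$ is a Lie
subgroup, and a manifold on which $L$ acts transitively with stabilizer
$\Lambda$ is diffeomorphic to $L/\Lambda$. If $K\subset L$ is a closed
subgroup in which $\Lambda$ is normal, then $L/\Lambda\to L/K$ is a
principal $K/\Lambda$-bundle.
\item[(F2)] A compact connected abelian Lie group is a torus. A linear flow
on a torus has dense trajectories if and only if its frequencies are
nonresonant.
\item[(F3)] A subtorus of a torus is a direct factor. A character of a
closed subgroup of a torus extends to the torus.
\eList

\subsection{The closure of a trajectory}

\begin{lemma}\label{lemma}
Assume {\rm(L)}. Then:
\bList
\item[i.] $A$ is a submanifold of $\cR$ and has the group structure of a
torus, with identity $\m$. The points $a_t=\Phi_t(\m)$ form a dense
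one-parameter subgroup, and $\Phi_t(a)=a_ta$ for $a\in A$.
\item[ii.] $H$ is a closed abelian subgroup of $G$, and $\pi|_A:A\to\TT^k$
is a surjective homomorphism. The map $h\mapsto h.\m$ identifies $H$ with
the kernel of $\pi|_A$, and then $h.a=ha$ for $h\in H$, $a\in A$.
\item[iii.] The sets $g.A$, $g\in G$, are the fibers of a principal
$A$-bundle $\cR\to G/H$.
\eList
\end{lemma}

\begin{proof}
Since $\cR$ is compact, the commuting fields $S_1,\dots,S_k$ generate an
action of $\RR^k$. It commutes with $G$, so $L=\RR^k\times G$ acts on $\cR$,
with
\begin{equation}\label{proj}
  \pi\big((x,g).m\big)=\pi(m)+x\,.
\end{equation}
This action is transitive, because the fibers of $\pi$ are $G$-orbits.
Hence $\cR=L/\Lambda$, where $\Lambda$ is the stabilizer of $\m$. Since $G$
acts freely, the projection $\Lambda\to\RR^k$ is injective, so $\Lambda$ is
abelian. By (\ref{X}), $\Phi_t$ is the action of the central element
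$(t\omega,e)$. Therefore
$$
  K=\overline{\{(t\omega,e)\lambda:\ t\in\RR,\ \lambda\in\Lambda\}}
$$
is a closed abelian subgroup of $L$, and $\cR=L/\Lambda\to L/K$ is a
principal $K/\Lambda$-bundle.

i. The fiber $K/\Lambda$ is a closed submanifold of $\cR$, and by the
definition of $K$ the trajectory of $\m$ is dense in it. So $A=K/\Lambda$.
This abelian Lie group is compact and connected, hence a torus. Each
element of $K$, in particular $(t\omega,e)$, acts on it as the translation
by its own class.

ii. By (\ref{proj}), $\pi|_A$ is the homomorphism $(x,g)\Lambda\mapsto x$
mod $\ZZ^k$. Its image is closed and contains all $t\omega$, so it is
$\TT^k$. Its kernel is $A\cap G.\m=H.\m$. Finally, $g.\m\in A$ means that
$(0,g)\in K$. Thus $H=K\cap G$, which is closed and abelian and acts freely on
$A$ by translations.

iii. Since $\pi(A)=\TT^k$, the translates $g.A$ cover $\cR$. So $G$ acts
transitively on the base $L/K$, with stabilizer $K\cap G=H$.
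\end{proof}

\subsection{Proof of Theorem 1}
\label{s:proof1}

The identity component of $T$ is a torus of $G$, so $d\le\rank G$. We prove
i.\ and ii.\ for the two choices of $T$ in turn.

\vskip2mm\noindent
{\it The case $T=H$.} We use the fibration of Lemma \ref{lemma}. The map
$a\mapsto g.a$ conjugates the flow on $A$ to the flow on $g.A$, so it only
remains to find the frequencies on $A$. Let $T_0$ be the identity component
of $H\subset A$. By (F3) there is a subtorus $B\subset A$ with
\begin{equation}\label{split}
  A=B\times T_0\,,\qquad\text{and hence}\qquad H=F_0\times T_0\,,
\end{equation}
where $F_0=B\cap H\cong H/T_0$ is finite. The homomorphism
$\pi|_B:B\to\TT^k$ is onto with kernel $F_0$. So $\dim B=k$, and in angles
on $B$ this homomorphism is an integer matrix $Q$ with $|\det Q|=|F_0|$. In
angles on $B\times T_0$ we have $a_t=(t\mu,t\nu)$ for some $\mu\in\RR^k$
and $\nu\in\RR^d$. Since $\pi(a_t)=t\omega$, we get $\mu=Q^{-1}\omega$.

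\vskip2mm\noindent
{\it The case of a torus $T\supset H$.} The inclusion $H\to T\cong\TT^d$
consists of $d$ characters of $H$. By (F3) it extends to a homomorphism
$\psi:A\to T$. By Lemma \ref{lemma}.ii, the point $\psi(a)^{-1}.a\in\cR$
does not change when $a$ is replaced by $ha$ with $h\in H$. So
$$
  s(\pi(a))=\psi(a)^{-1}.a
$$
defines a smooth section $s$ of $\pi$ on $\TT^k=A/H$, and
$j(\alpha,g)=g.s(\alpha)$ is a trivialization of $\cR$. Since
$\Phi_t(s(\pi(a)))=\psi(a)^{-1}.(a_ta)=\psi(a_t).s(\pi(a_ta))$, we have
\begin{equation}\label{flow}
  \Phi_t\big(j(\alpha,g)\big)=j\big(\alpha+t\omega,\;g\,\psi(a_t)\big)\,.
\end{equation}
In angles on $T$, the one-parameter subgroup $\psi(a_t)$ is $t\nu$ for some
$\nu\in\RR^d$. The sets $j(\TT^k\times gT)$ fiber $\cR$ over $G/T$, and by
(\ref{flow}) each carries the linear flow with frequencies $(\omega,\nu)$.

\vskip2mm\noindent
{\it Statement iii.} The group $\Lambda$ in the proof of Lemma \ref{lemma}
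projects injectively into $\ZZ^k$ and contains the elements
$(e_j,\gamma_j^{-1})$, where $e_1,\dots,e_k$ is the standard basis. So these
elements generate it. If the phases lie in a torus $T$, then
$K\subset\RR^k\times T$, and $H=K\cap G\subset T$. \qed

\subsection{Proof of Theorem 2}

Take the fibration of Theorem \ref{th1} with $T=H$. Statement ii.\ follows from
(\ref{split}). The frequencies $(Q^{-1}\omega,\nu)$ are nonresonant because
$a_t$ is dense in $A$, so each fiber is the closure of any of its
trajectories. Let $r=|\det Q|$. By Cramer's rule $rQ^{-1}$ is an integer
matrix. Therefore
$$
  (\alpha,\beta)\mapsto(rQ^{-1}\alpha,\beta)
$$
is a covering of $A\cong\TT^k\times\TT^{d_0}$ by $\TT^{k+d_0}$. It sends
the frequency vector $(\omega/r,\nu)$ to $(Q^{-1}\omega,\nu)$. These two
vectors differ by an invertible rational matrix, so the first is
nonresonant as well. Composing with $a\mapsto g.a$ gives the covering of the
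fiber $g.A$. \qed

\subsection{Proof of Theorem 3}
\label{s:proof3}

i. If (L) holds, $A$ is such a torus. Conversely, let $P$ be such a torus.
After passing to the closure of a trajectory, we may assume that $\Phi_t$
acts on $P$ by translations along a dense one-parameter subgroup. The map
$\pi|_P$ intertwines two linear flows, so by density it is a surjective
homomorphism followed by a translation. Hence there are constant vector
fields $Y_1,\dots,Y_k$ on $P$ that project to
$\partial_{\varphi_1},\dots,\partial_{\varphi_k}$.

If $g.P$ meets $P$, then $g.P=P$, since both sets are the closure of the
trajectory through a common point. In that case $g|_P$ commutes with a dense
group of translations, so it is a translation and preserves the $Y_j$. The
fields $g_*Y_j$ on the sets $g.P$ therefore fit together into a $G$-invariant
lift $S_j$ of $\partial_{\varphi_j}$. The surjective submersion
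$G\times P\to\cR$, $(g,y)\mapsto g.y$, relates the commuting fields
$(0,Y_j)$ and $(0,X|_P)$ to $S_j$ and $X$. So the $S_j$ are smooth and
commute with one another and with $X$.

ii. If (L) holds and $H$ lies in a torus, then (\ref{flow}) has the form
(\ref{red}). Conversely, assume (\ref{red}). The fields
$j_*\partial_{\varphi_i}$ satisfy (L). Write $\m=j(0,g_0)$, and let $T$ be
the torus $\overline{\exp(\RR\rho)}$. Then $A\subset j(\TT^k\times g_0T)$,
and so $H\subset g_0Tg_0^{-1}$. \qed

\end{document}
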